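\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\bid}{\mathrm{bid}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{No Succinct Bidding Language Makes\\ Multiplicative Bidding Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiplicative bid on $d$ features, each with $n$ settings, uses $dn$ numbers to bid on
$n^d$ kinds of queries. Bateni, Feldman, Mirrokni and Wong showed that the best such bid is
hard to approximate, and asked about other succinct languages. We prove, under worst-case
assumptions on 3SAT, that the hardness survives \emph{every} change of language that keeps
bids succinct, even when a multiplicative bid is promised to be optimal among all bids.
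For profit maximization with any fixed $d\ge2$ our bound is nearly tight: under the randomized
Almost-ETH, an efficient algorithm whose bids come from a language of pseudo-dimension $b$
cannot guarantee a $b\log^\epsilon n/n^d$ fraction of the optimum, while simply listing $b$
individual bids guarantees $b/n^d$. With many features we rule out languages of dimension
$2^{(dn)^\gamma}$, assuming only that NP has no randomized subexponential algorithms. Under
Almost-ETH we also rule out all languages of polynomial dimension for the original budget
objective with many features. Finally we show, unconditionally, that no language of the same
dimension is substantially more expressive than multiplicative bidding in the worst case.
\end{abstract}

\section{Introduction}

An advertiser faces far too many kinds of queries to name a price for each one. An ad
platform therefore offers a \emph{bidding language}, in which a short description determines
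a bid on every query. In multiplicative bidding, the description has one multiplier for each
location, one for each time slot, and so on, and the bid on a query is the product of the
multipliers that apply to it. With a thousand locations and a thousand time slots, two
thousand numbers specify a million bids.

\citet{BFMW} found two weaknesses in this language. With two features of $n$ settings each, it
can lose a factor $\Theta(\sqrt n)$ against unrestricted bidding. Moreover, the best
multiplicative bid cannot be approximated within $n^{1/2-\epsilon}$ unless
$\mathbf{NP}\subseteq\mathbf{BPP}$. They left open what happens with more features, with many
queries of each kind, and with other succinct languages.

The last question is the one that matters to the designer of a platform, and there is reason
to be hopeful about it. Optimization over a small class often becomes easy when the class is
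enlarged a little. One could allow low-rank bids, several campaigns, decision trees or neural
networks, and ask only that the resulting bid be competitive with the best multiplicative one.
A hardness result for multiplicative bids says nothing about any of these proposals.

In this paper we rule out all of them at once. Our reductions turn a satisfiable formula into
an instance where a multiplicative bid is optimal among all bids. They turn an unsatisfiable
formula into an instance where, whichever succinct language was chosen, with high probability
that language contains no useful bid.

\subsection{Model}

There are $d$ features with $n$ settings each. A \emph{cell} is an element $x\in[n]^d$, and
$N=n^d$. Every cell has an explicit list of queries, its \emph{landscape}, and every query
has a positive rational price and a nonnegative rational value. A \emph{bid} is a table of
numbers $\bid(x)\ge0$. It \emph{captures} the queries in cell $x$ whose price is at most
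$\bid(x)$, and pays their prices. It is \emph{multiplicative} if
$\bid(x)=\prod_{l=1}^d r_l(x_l)$ for nonnegative multipliers $r_l(i)$.

\medskip\noindent{\bf Objectives.}
In the \emph{budget problem} each cell has one query, and we maximize the captured value
subject to spending at most $B$. For $d=2$ this is the problem of \cite{BFMW}. In the
\emph{profit problem} landscapes are arbitrary, and we maximize the captured value minus the
spend. In both, $\OPT$ is the optimum over all bids. An instance is \emph{perfect} if a
multiplicative bid attains $\OPT$.

\medskip\noindent{\bf Languages.}
A \emph{language} specifies, for each $n$ and $d$, an arbitrary set of bids. It need not be
computable. Its \emph{dimension} is its pseudo-dimension, that is, the VC-dimension of the
sets $\{(x,p):0<p\le\bid(x)\}$. All we use is the Sauer--Shelah lemma: a language of dimension
at most $b$ captures at most $(M+1)^b$ different subsets of any fixed $M$ queries. Upper bounds
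$b$ on the dimension are taken to be positive integers.

Multiplicative bidding has dimension at most $dn$. If bids are described by $b$ bits, the
dimension is at most $b$. If they have $b$ real parameters and are evaluated with $t$
arithmetic operations and comparisons, it is $O(bt)$ \cite{GJ}.

\medskip\noindent{\bf Approximation.}
A language \emph{achieves ratio} $\rho$ if some randomized polynomial-time algorithm outputs
only bids from the language and, on every perfect instance, finds with probability at least
$2/3$ a feasible bid with objective at least $\OPT/\rho$. This asks less than approximating
either $\OPT$ or the multiplicative optimum on all instances, so our lower bounds apply to
both benchmarks.

\medskip\noindent{\bf Assumptions.}
Let $|\varphi|$ be the number of clauses of a formula. Consider the statement that no
bounded-error randomized algorithm decides 3SAT in time $2^{O(|\varphi|^\delta)}$. We write
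$\mathbf{NP}\not\subseteq\mathbf{BPSUBEXP}$ for the assumption that it holds for \emph{some}
$\delta>0$, and \emph{Almost-ETH} for the assumption that it holds for \emph{every}
$\delta<1$. The latter is the randomized form of the hypothesis in \cite{Man}. We do not
assume ETH itself, whose refutation is reported there.

\subsection{Our contributions and techniques}

Our three hardness results appear in Table~\ref{tab:results}. Each holds for every language
of the stated dimension.

\begin{table}[h]
\centering\small
\caption{Ratios that no language of the given dimension achieves.}\label{tab:results}
\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
 & Profit, any fixed $d\ge2$ & Budget, many features & Profit, many features\\\hline
Dimension & $b$ & $n^{d^{1/28}}$ & $2^{(dn)^\gamma}$\\\hline
Ratio & $N/(b\log^\epsilon n)$ & $n^{d^{1/28}}$ & $2^{(dn)^\gamma}$\\\hline
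Assumption & Almost-ETH & Almost-ETH & $\mathbf{NP}\not\subseteq\mathbf{BPSUBEXP}$\\\hline
 & Theorem~\ref{thm:tight} & Theorem~\ref{thm:budget} & Theorem~\ref{thm:exp}\\\hline
\end{tabular}
\end{table}

The first result determines the trade-off between succinctness and tractability up to a factor
$\log^\epsilon n$, since bidding on the $b$ most profitable cells achieves ratio $N/b$. With
two features, $2n$ multipliers may describe an optimal bid, and yet a constant ratio requires
dimension $n^{2-o(1)}$. The second result treats the objective of \cite{BFMW}, with prices in
$\{1,2\}$ and values in $\{0,1\}$. The third reaches dimension exponential in a power of the
number of multipliers, under a much weaker assumption.

Theorem~\ref{thm:express} complements these with a short answer to the question of
expressive power. In the budget problem, multiplicative bidding has the best worst-case gap
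among all languages of dimension $dn$, up to a factor $O(d\sqrt{\log n})$.

All three reductions start from a constraint system whose variables are the multipliers. We
give every possible label of every variable a random tag, and arrange that earning anything in
a cell requires knowing the tags of labels that satisfy its constraint. A multiplicative bid
can store one tag per variable. A bid from a language of dimension $b$ can effectively store
only about $b$ tags. What we need, then, is a constraint system that remains far from
satisfiable when the number of labels in use is \emph{much larger than the number of
variables}. We build one from a random sample of partial assignments, and another from partial
differential equations over a finite field. The second construction is our main technical
contribution.

\subsection{Related work}

The closest work is \cite{BFMW}, whose hardness result concerns algorithms that must output a
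multiplicative bid. \citet{FMPS} proved a constant-factor guarantee for randomized uniform
bidding when all clicks have the same value. Trade-offs between simplicity and expressiveness
are studied by \citet{DFP}, and \citet{DHN} prove lower bounds on the description length of
auctions that hold in every language. Bounds of that kind say that no good short description
exists. Ours apply to instances where one does.

The idea of attaching random strings to the variables of a satisfiability problem, so that a
short program can know only a few of them, comes from Hirahara's NP-hardness of learning
programs \cite{Hir}, sharpened by \citet{HN}. Those results concern prediction error with an
arbitrary program as the benchmark. Here the benchmark is a product of multipliers, and the
output may be larger than it by any polynomial, or far more. For sparse halfspaces,
\citet{DLS} obtain lower bounds independent of the representation from an average-case
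assumption. Our results do not imply hardness of improper PAC learning, for which barriers are
known \cite{ABX}.

Section~\ref{sec:tight} adapts Manurangsi's graph of partial assignments and his counting of
literals \cite{Man}; \citet{CCK} subsampled that graph to remove bicliques. We need the
stronger property that all small subgraphs are sparse. \citet{DM} proved almost linear hardness
for dense 2-CSPs with one label per variable. Section~\ref{sec:exp} uses a standard
arithmetization \cite{BS}. Interpolating a differential equation through a small set is
familiar from multiplicity codes \cite{KT}, and passing from a vanishing polynomial to its
derivatives is familiar from the joints problem \cite{GK}.

\section{Nearly tight bounds on expressive power}

We first show that a change of language does little for the gap to $\OPT$. The upper bound
extends the active-column bids of \cite{BFMW}.

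\begin{theorem}\label{thm:express}
In the budget problem, some feasible multiplicative bid has value $\Omega(\OPT/\sqrt{N/n})$.
For every language of dimension at most $b$, there is an instance with unit prices on which
every feasible bid in the language has value $O(\OPT\cdot\sqrt{b\log(N+1)/N})$.
\end{theorem}
\begin{proof}
Let $M=N/n$. For a box $C\subseteq[n]^{d-1}$, let $p(C)$ be the optimum's spend in
$C\times[n]$. Select $C$ by multipliers in $\{0,1\}$ on the first $d-1$ features. Let $r_d(i)$
be the largest price the optimum pays in $C\times\{i\}$, or $0$ if there is none. This bid
captures all optimal cells in $C\times[n]$ and spends at most $|C|p(C)$.

Start from $[n]^{d-1}$, and split any box with $|C|p(C)>B$ by halving one side as evenly as
possible. Singletons are never split, and a child has at most $2/3$ of its parent's size. The
split boxes with size in $[s,3s/2)$ are therefore disjoint, and each has $p(C)>2B/(3s)$. There
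are at most $\min\{M/s,3s/2\}$ of them. Summing over $s=(3/2)^i$ gives $O(\sqrt M)$ splits.
Thus $O(\sqrt M)$ feasible bids together capture the optimum, and we take the best one.

For the lower bound let $\lambda=(b+1)\ln(N+1)$; we may assume $\lambda<N$. Set
$B=\lceil\sqrt{N\lambda}\rceil$, and give value $1$ to a random set of $B$ cells and value $0$
to the rest. A fixed set of at most $B$ cells contains $y=\lceil30\lambda\rceil$ valuable
cells with probability at most $\binom By(B/N)^y\le(4e\lambda/y)^y\le e^{-y}$. By a union
bound over $(N+1)^b$ sets, there is an instance where all feasible bids in the language have
value below $y$, while $\OPT=B$.
\end{proof}

\section{Random tags as the building block}

We call the labels of a constraint system \emph{keys}. The following lemma is the reason that
the choice of language does not matter.

\begin{lemma}\label{lem:guess}
Let $S\ge10$ and $b,j\ge1$ be integers, and give each key an independent random tag. Fix at
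most $S$ \emph{views}, each a set of at most $j$ keys, and at most $S^{3b}$ \emph{guesses}.
Suppose that the event that a given guess \emph{hits} a given view depends only on the tags in
the view, and has probability at most $S^{-2}$ conditional on all tags but any one in the view.
Then with probability at least $0.9$, for every guess, the views it hits contain at most
$4jb$ keys in total.
\end{lemma}
\begin{proof}
If the views hit by a guess contain more than $4jb$ keys, we can choose a sequence of $4b$ of
them, each having a key that its predecessors lack. A fixed guess hits a fixed sequence of
this kind with probability at most $S^{-8b}$. The union bound gives
$S^{3b}S^{4b}S^{-8b}\le0.1$.
\end{proof}

\begin{definition}
A \emph{key system} consists of disjoint sets of keys $V_{l,i}$ for $l\in[d]$ and $i\in[n]$,
and a set of views $E_x\subseteq\prod_lV_{l,x_l}$ for each cell $x$. The cell is \emph{live}
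if $E_x\neq\emptyset$. A set of keys \emph{covers} $x$ if it contains all keys of some view in
$E_x$. Let $\cov(s)$ be the largest number of cells covered by at most $s$ keys. The system is
\emph{satisfiable} if one key from each $V_{l,i}$ can be chosen so as to cover all live cells.
\end{definition}

\begin{lemma}\label{lem:profit}
A randomized polynomial-time reduction maps an explicit key system to a profit instance with
the same $n$ and $d$, in which $\OPT$ is the number of live cells. If the system is
satisfiable, the instance is perfect. For every language of dimension at most $b$, with
probability at least $0.9$ all bids in the language have profit at most $\cov(4db)$.
\end{lemma}
\begin{proof}
Let $S=10dN(1+\sum_x|E_x|)$ and $P=dS^2$. Choose the tags uniformly from $[S^2]$, and let
$A_x\subseteq[P]$ be the set of sums of tags of the views in $E_x$. Cell $x$ gets one query for
each $z\in[P]$, with price and value
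\[
p_z=(1+1/P)^z,\qquad v_{x,z}=p_z+\mathbf 1[z\in A_x]-\mathbf 1[z-1\in A_x]\ \ge0 .
\]
A bid captures the first $z(x)$ queries of cell $x$ for some $0\le z(x)\le P$, and its profit
there telescopes to $\mathbf 1[z(x)\in A_x]$. This gives the value of $\OPT$.

If the system is satisfiable, let $r_l(i)=(1+1/P)^a$, where $a$ is the tag of the key chosen
from $V_{l,i}$. This bid earns $1$ in every live cell.

The prices do not depend on the tags. Hence the language produces a fixed family of at most
$(NP+1)^b\le S^{3b}$ tables $z(\cdot)$, which we take as guesses. A table hits a view in $E_x$
if the tags of the view sum to $z(x)$. Lemma~\ref{lem:guess} applies with $j=d$, and the
profit of a bid is the number of cells in which it hits a view.
\end{proof}

Note that every cell has the same prices, all between $1$ and $3$. The difficulty lies entirely
in the advertiser's own values.

\section{Nearly tight hardness for a fixed number of features}\label{sec:tight}

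Dinur's PCP theorem \cite{Din} (see \cite{Man} for this form) maps a 3CNF formula $\varphi$ in
polynomial time to a 3CNF formula with $|\varphi|\log^{O(1)}|\varphi|$ clauses, in which every
variable occurs $O(1)$ times. Satisfiability is preserved, and if $\varphi$ is unsatisfiable
then every assignment falsifies a constant fraction of the new clauses. Call the result a
\emph{gap formula}, and let $K$ be its number of variables. By greedy selection there is an
absolute constant $\eta>0$ such that, in the unsatisfiable case, every assignment falsifies at
least $\eta K$ clauses on pairwise disjoint variables. Under Almost-ETH, gap formulas cannot
be decided in randomized time $\exp(O(K^{1-\gamma}))$ for any $\gamma>0$. We assume throughout
that $K$ is large.

\subsection{A large clique versus local sparsity}

\begin{lemma}\label{lem:graph}
Fix $0<\gamma\le1/8$, and let $\Delta=K^{6\gamma}$ and $L=\exp(K^{1-7\gamma})$. Given a gap
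formula and an integer $\kappa\le L$, one can sample in time $\exp(O(K^{1-\gamma}))$ a graph
with at most $\exp(3K^{1-\gamma})$ vertices, divided into $\kappa$ classes, such that with
probability at least $0.99$:
\begin{itemize}
\item if the formula is satisfiable, there is a clique with one vertex in each class;
\item otherwise, every nonempty induced subgraph on at most $L$ vertices has a vertex of degree
less than $\Delta$. In particular, any $s\le L$ vertices contain at most $s\Delta^{j-1}$
cliques of size $j$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\beta=K^{-\gamma}$ and $\pi=(1-\beta)^K$. A \emph{sample} is a random set $\sigma$ of
literals. Independently for each variable, it contains the positive literal with probability
$\beta$, the negative one with probability $\beta$, and neither otherwise. It is \emph{valid}
if there is no clause all of whose literals it negates. For each class draw
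$\lceil\ln(100\kappa)/\pi\rceil$ samples, $M$ in total. Then $M\pi\le L^2$ and
$\ln(M+1)\le3\beta K$. The vertices are the valid samples, counted with repetition. Two
vertices are adjacent if they contain no opposite literals.

A sample is contained in a fixed satisfying assignment with probability $\pi$. With
probability at least $0.99$ every class has such a sample, and these form a clique. From now
on the formula is unsatisfiable.

\medskip\noindent\emph{Few samples fit in $K$ literals.}
Let $g=\eta\beta^3K/4$. We claim that for every set $\Lambda$ of at most $K$ literals,
\begin{equation}\label{eq:small}
\Pr[\sigma\subseteq\Lambda\text{ and $\sigma$ is valid}]\le\pi e^{-g}.
\end{equation}
Let $n_i$ count the variables with exactly $i$ literals in $\Lambda$. Then $n_2\le n_0$, so
$n_1\ge K-2n_0$ and
\[
\Pr[\sigma\subseteq\Lambda]=(1-2\beta)^{n_0}(1-\beta)^{n_1}\le\pi(1-\beta^2)^{n_0}.
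\]
This proves \eqref{eq:small} if $n_0\ge\eta K/4$. Otherwise $n_0+n_2<\eta K/2$. Extend the
$n_1$ unpaired literals of $\Lambda$ to an assignment. At least $\eta K/2$ of its disjoint
falsified clauses use only those $n_1$ variables. Conditional on $\sigma\subseteq\Lambda$, the
sample negates each of these clauses independently with probability at least $\beta^3$, and
\eqref{eq:small} follows again.

Put $\mu=M\pi e^{-g}\le e^{-g/2}$ and $t=\lceil4K/g\rceil=O(\beta^{-3})$. A union bound over
$\Lambda$ shows that, except with probability $4^K\mu^t=o(1)$,
\begin{equation}\label{eq:union}
\text{any $t$ vertices together contain more than $K$ literals.}
\end{equation}

\medskip\noindent\emph{Few vertices cannot dominate many.}
Let $\theta=\eta\beta^2/384$. A \emph{configuration} consists of disjoint sets $D,W$ of sample
indices, with $|W|=w\ge1$ and $|D|\le\min\{L,4\theta w\}$, and a $t$-subset $D_v\subseteq D$
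for each $v\in W$. It is \emph{realized} if for every $v\in W$ the samples in $D_v$ together
contain more than $K$ literals, and sample $v$ is valid and negates none of these literals.

Condition on the samples in $D$. Each $v\in W$ must then lie in a prescribed set of fewer than
$K$ literals. By \eqref{eq:small}, a configuration is realized with probability at most
$(\pi e^{-g})^w$. The expected number of realized configurations with a given $w$ is thus at
most
\[
\bigl((M+1)^{4\theta}L^t\mu\bigr)^w\le\bigl(e^{g/8}e^{g/8}e^{-g/2}\bigr)^w,
\]
where we used $t\ln L=O(\beta^4K)=o(g)$. With probability $1-o(1)$, none is realized.

Assume this and \eqref{eq:union}, and suppose that $1\le s\le L$ vertices induce minimum degree
at least $\Delta$. Put each of them in $D$ independently with probability $\theta$. Let $W$
consist of those outside $D$ with at least $t$ neighbors in $D$. Since
$\theta\Delta=\Theta(\beta^{-4})$ is much larger than $t$, we have $\mathbb E|W|\ge s/2$.
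Hence $\mathbb E[|W|-|D|/(4\theta)]\ge s/4>0$, and for some outcome $|D|<4\theta|W|$. By
\eqref{eq:union} this yields a realized configuration, a contradiction.

The bound on cliques follows by repeatedly deleting a vertex of degree less than $\Delta$.
\end{proof}

\subsection{Listing cells is nearly optimal}

\begin{theorem}\label{thm:tight}
Fix $d\ge2$ and $0<\epsilon\le1$, and let $1\le b(n)\le N$ be computable in time polynomial in
$n$. For the profit problem, some language of dimension at most $b$ achieves ratio $N/b$. Under
Almost-ETH, no language of dimension at most $b$ achieves ratio $N/(b\log^\epsilon n)$ for all
large $n$.
\end{theorem}
\begin{proof}
The bids that are nonzero on at most $b$ cells form a language of dimension $b$. Bidding
optimally on the $b$ most profitable cells earns at least $b\,\OPT/N$.

For the lower bound, apply Lemma~\ref{lem:graph} with $\gamma=\epsilon/(14d)$,
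$n=\lfloor L^{1/(d+1)}\rfloor$ and $\kappa=dn$. Name the classes $V_{l,i}$, and let $E_x$ be
the set of cliques in $\prod_lV_{l,x_l}$. Apply Lemma~\ref{lem:profit} to this key system, and
run the supposed algorithm.

If the formula is satisfiable, then with probability at least $0.99$ the instance is perfect
and $\OPT=N$. The algorithm then earns at least $b\log^\epsilon n$ with probability at least
$2/3$. If the formula is unsatisfiable, note that $4db\le L$. With probability at least $0.89$,
every bid in the language earns at most
\[
\cov(4db)\le4db\,\Delta^{d-1}\le4db\,K^{3\epsilon/7}<b\log^\epsilon n,
\]
because $\log n\ge\sqrt K$. Evaluating the bid and repeating decides the gap formula in time
$\exp(O(K^{1-\gamma}))$, contrary to Almost-ETH.
\end{proof}

The landscapes in this proof have length at most $\exp(\log^{1+\epsilon}n)$.

\section{Hardness under a budget, with one query per cell}

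With a single query per cell, tags can no longer be hidden in the landscapes. We spread each
tag over several features instead.

\begin{theorem}\label{thm:budget}
Assume Almost-ETH. Consider any language whose dimension is at most $n^{d^{1/28}}$ for all
large $d$ and all $n\ge d$. It does not achieve ratio $n^{d^{1/28}}$ for the budget problem,
even when all prices are in $\{1,2\}$ and all values are in $\{0,1\}$. For every fixed
$0<\epsilon<1$, this holds already on instances with $d\le\log^\epsilon n$ on which the ratio
exceeds $2^{\log^{1-\epsilon}N}$.
\end{theorem}
\begin{proof}
Let $\gamma=\epsilon/30$, with $L$ and $\Delta$ as in Lemma~\ref{lem:graph}. Set
\[
j=\lfloor K^{\gamma/4}\rfloor,\qquad k=\lfloor L^{1/j}\rfloor,\qquad B=k^j\le L .
\]
Sample the graph with $jk$ classes $V_{l,i}$, where $l\in[j]$ and $i\in[k]$. A view is a clique
$(u_1,\dots,u_j)$ with $u_l\in\bigcup_iV_{l,i}$. Let $S$ be the least power of $k$ that is at
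least $\exp(3jK^{1-\gamma})$. It bounds $B$, $2k$ and the number of views. Write $S^3=k^w$, and
choose the tags uniformly from $[k]^w$. The instance is as follows.
\begin{itemize}
\item There are $j$ groups of $w$ features. The settings are the pairs $(i,a)\in[k]^2$. Thus
$d=jw$ and $n=k^2$.
\item A cell is \emph{well formed} if within each group $l$ all settings have the same first
component $i_l$. Their second components form a string $z_l\in[k]^w$. Well-formed cells have
price $1$, and all others have price $2$.
\item The cell of a view $(u_1,\dots,u_j)$ is the well-formed cell in which $u_l\in V_{l,i_l}$
and $z_l$ is the tag of $u_l$, for every $l$. Cells of views have value $1$, and all others have
value $0$.
\item The budget is $B$.
\end{itemize}
We have $w=\Theta(j^2K^{6\gamma})$, so $d=\Theta(j^{27})$. Also
$\ln N=6j\ln S=O(K^{1-\gamma/2})$ and $\ln n\ge K^{1-8\gamma}$. These estimates give the last
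sentence of the theorem. Let $T=\lceil n^{d^{1/28}}\rceil$. Since $B=n^{j/2}$ and
$d^{1/28}=o(j)$, we have $T\le B^{1/3}$.

Suppose the graph has a clique with a vertex $u_{l,i}$ in each class. In feature $c$ of group
$l$, give the setting $(i,a)$ multiplier $1$ if $a$ is symbol $c$ of the tag of $u_{l,i}$, and
multiplier $0$ otherwise. This captures no cell of price $2$. For each $(i_1,\dots,i_j)$ it
captures exactly one well-formed cell, which is the cell of a view. Its spend and value both
equal $B$. Clearly $\OPT\le B$, so the instance is perfect.

Suppose instead that the graph is locally sparse. Take as guesses the sets of well-formed cells
captured by feasible bids in the language. Feasibility does not depend on the tags. There are
at most $((kS^3)^j+1)^T\le S^{6jT}$ guesses, each of size at most $B$. A guess hits a view if
it contains the cell of the view. Conditional on all tags but one in the view, this has
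probability at most $B/S^3\le S^{-2}$. Apply Lemma~\ref{lem:guess} with $b=2jT$. With
probability at least $0.9$, the views hit by any guess lie within $8j^2T\le L$ vertices. Every
feasible bid in the language then has value at most
\[
8j^2T\Delta^{j-1}<B^{2/3}\le B/T,
\]
since $\ln(8j^2\Delta^{j-1})=O(j\log K)=o(\ln B)$.

As in Theorem~\ref{thm:tight}, the supposed algorithm would decide gap formulas in time
$\exp(O(K^{1-\gamma/2}))$.
\end{proof}

\section{Exponential hardness under a weaker assumption}\label{sec:exp}

The graphs of Lemma~\ref{lem:graph} are almost exponentially large, which is why Almost-ETH was
needed. We now construct much smaller key systems. A key will list the derivatives of some
functions at a point, and a view will list such keys along a curve. The point of the analysis
is that any small set of keys satisfies a differential equation. If the set covers many curves,
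that equation can be integrated, and the result encodes a satisfying assignment.

\subsection{Reduction}

Fix an integer $c\ge3$ and let $m=3c$. Constants in $O(\cdot)$ may depend on $c$. Given a large
3CNF formula $\varphi$, set
\[
h=\lceil(3|\varphi|)^{1/c}\rceil,\quad H=8mh,\quad \ell=\lfloor h^{1/m}\rfloor,\quad
s=2\ell+1,\quad r=h^4,\quad d=h^6 .
\]
Let $\F$ be a field of prime order $q\in[h^{10},2h^{10}]$. From here on $x=(x_1,\dots,x_m)$
denotes a point of $\F^m$, and $\partial_i$ is the derivative in $x_i$.

\subsubsection*{Step 1: From the formula to differential equations}

\begin{lemma}\label{lem:pde}
One can construct in polynomial time $O(h)$ equations $P(x,f,\partial_1f,\dots,\partial_mf)=0$
in $t=O(h)$ unknown functions $f=(f_1,\dots,f_t)$. Each $P$ is a polynomial of degree $O(h)$ in
$x$ and at most $3$ in its other arguments, and the following hold.
\begin{itemize}
\item If $\varphi$ is satisfiable, there is a solution in polynomials of degree at most $2mh$.
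\item Let $\mathfrak m$ be the ideal of polynomials vanishing at some point $x^*\in\F^m$. If
some polynomials satisfy the equations modulo $\mathfrak m^H$, then $\varphi$ is satisfiable.
\end{itemize}
\end{lemma}
\begin{proof}
Let $G=\{0,\dots,h-1\}$ and $Z(X)=\prod_{a\in G}(X-a)$. Name the variables of $\varphi$ by
points of $G^c$, and write $x=(\xi^1,\xi^2,\xi^3)$ with $\xi^a\in\F^c$. For
$\sigma\in\{0,1\}^3$, let $C_\sigma$ be the polynomial of individual degrees less than $h$ that
indicates, on $G^m$, whether ``variable $\xi^a$ equals $\sigma_a$ for some $a\in[3]$'' is a
clause of $\varphi$. The \emph{main} unknowns are $f_1,f_2,f_3$ and the functions $R$ below.
The main equations say that $f_a$ has zero derivative in each variable outside $\xi^a$, and
that
\[
f_1-f_a=\sum_{i=1}^c(\xi^1_i-\xi^a_i)R_{a,i}\quad(a=2,3),\qquad
C_\sigma\prod_{a=1}^3(f_a-\sigma_a)=\sum_{i=1}^mZ(x_i)R_{\sigma,i}\quad(\sigma\in\{0,1\}^3).
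\]
For each main unknown $u$ and each $i\in[m]$, add unknowns $u_{i,1},\dots,u_{i,2h-1}$ and the
equations $\partial_iu=u_{i,1}$, $\partial_iu_{i,1}=u_{i,2}$, \dots,
$\partial_iu_{i,2h-1}=0$.

Given a satisfying assignment, interpolate it by a polynomial $F$ of individual degrees less
than $h$, and put $f_a=F(\xi^a)$. Polynomial division supplies the functions $R$, with
individual degrees less than $2h$. The added unknowns are their derivatives and those of the
$f_a$.

Conversely, take a solution modulo $\mathfrak m^H$. Each main unknown satisfies
$\partial_i^{2h}u\in\mathfrak m^{H-2h}$. Expand $u$ around $x^*$ and discard all terms of degree
at least $H$. Since $q>H$, what remains has individual degrees less than $2h$. These truncations
satisfy the main equations modulo $\mathfrak m^{H-1}$. Both sides have degree at most
$7mh<H-1$, so the main equations hold identically. Thus $f_a$ depends only on $\xi^a$, and
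setting $\xi^a=\xi^1$ shows that $f_a=F(\xi^a)$ for a single polynomial $F$. On $G^m$, the last
equations say that every clause has some $a$ with $F(\xi^a)=\sigma_a$. Any assignment that
agrees with $F$ wherever $F$ is $0$ or $1$ satisfies $\varphi$.
\end{proof}

\subsubsection*{Step 2: From the equations to a key system}

Introduce a \emph{coordinate} $y_{a,\alpha}$ for each $a\in[t]$ and each multi-index
$\alpha\in\mathbb N^m$ of \emph{order} $|\alpha|\le s$. It stands for $\partial^\alpha f_a$, so
each equation is a polynomial $P(x,y)$. The number of coordinates is $T=O(h^2)$. We write
$\alpha+i$ for $\alpha$ with its $i$th entry increased by one.

A \emph{curve} is a tuple $\Gamma\in\F[\tau]^m$ of polynomials of degree at most $r$. A
\emph{lift} of $\Gamma$ is a tuple $g=(g_{a,\alpha})$ of polynomials in $\tau$, of degree at
most $2mhr$, such that $P(\Gamma,g)=0$ for every equation $P$, and
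\begin{equation}\label{eq:contact}
g_{a,\alpha}'=\sum_{i=1}^m\Gamma_i'\,g_{a,\alpha+i}\qquad\text{whenever }|\alpha|<s .
\end{equation}
The key system has $d$ features, and its settings are the $n=q^m$ points of $\F^m$. The set
$V_{l,x}$ consists of the keys $(l,x,y)$ with $y\in\F^T$. Each lift $g$ of each curve $\Gamma$
gives the view $((l,\Gamma(l),g(l)))_{l\in[d]}$ in the cell $(\Gamma(1),\dots,\Gamma(d))$.
Distinct curves have distinct cells, as $d>r$. By enumeration, the whole system can be written
down in time $\exp(O(h^8))$.

If $\varphi$ is satisfiable, take the solution $f$ of Lemma~\ref{lem:pde}, and choose from
$V_{l,x}$ the key with $y_{a,\alpha}=\partial^\alpha f_a(x)$. Every curve has the lift
$g_{a,\alpha}=(\partial^\alpha f_a)\circ\Gamma$. Hence the system is satisfiable, and its live
cells are exactly the cells of the curves.

\subsection{Analysis}

Fix a nonempty set $U$ of at most $2^\ell$ keys. We consider only lifts whose views lie in $U$.
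Our goal is to show that if more than a $q^{-r/2}$ fraction of the curves have such a lift, then
$\varphi$ is satisfiable.

\begin{lemma}\label{lem:types}
The lifts can be divided into $2^{O(h^3)}$ \emph{types}. Each type specifies an integer
$0\le j<s$, a set $z$ of at most $\ell$ coordinates of order less than $j$, and rational
functions $Y_{a,\alpha}(z)$ for $|\alpha|\le j+1$, with numerators and denominators of degree at
most $\ell$. If $y_{a,\alpha}\in z$ then $Y_{a,\alpha}=y_{a,\alpha}$. For every lift $g$ of the
type, no denominator vanishes identically along $g$, and $g_{a,\alpha}=Y_{a,\alpha}(g)$.
\end{lemma}
\begin{proof}
For each set of $\ell+1$ coordinates, fix a nonzero multilinear polynomial in them that vanishes
on all keys in $U$. One exists because $2^{\ell+1}>|U|$. Write it as $Ay+B$, where $y$ is its
last variable in a fixed listing of the coordinates by increasing order. If $A$ is not constant,
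write it in the same form, and continue until the leading coefficient is a nonzero constant.
Let $\mathcal R$ consist of all the polynomials $Ay+B$ met in this way, so that
$|\mathcal R|\le(\ell+1)T^{\ell+1}$.

Fix a lift $g$. Say that $Ay+B\in\mathcal R$ \emph{solves for} $y$ if it vanishes identically
along $g$ and $A$ does not. The first polynomial of each chain vanishes identically along $g$,
since the composition has $d>2mhr(\ell+1)$ roots. The final constant does not. Therefore some
member of each chain solves for its last variable.

Scan the coordinates in their listed order. Call $y$ \emph{bound} if it is solved for by a
member of $\mathcal R$ whose other variables have all been declared free, and \emph{free}
otherwise. At most $\ell$ coordinates are free, since the chain on $\ell+1$ free coordinates
would make one of them bound. So one of the $\ell+1$ pairs of orders
$\{0,1\},\{2,3\},\dots,\{s-1,s\}$ has no free coordinate. Call it $\{j,j+1\}$, and let $z$ be
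the free coordinates of order less than $j$. A bound coordinate of order at most $j+1$ equals
$-B/A$ along $g$, and this is a function of $z$ alone.

The type records $j$, the free coordinates, and one solving polynomial for each bound
coordinate. There are at most $s(|\mathcal R|+1)^T=2^{O(h^3)}$ possibilities.
\end{proof}

Fix a type. Let $\Omega$ be the product of its denominators, and let
$\mathcal O=\F[x,z][1/\Omega]$. Define derivations $D_1,\dots,D_m$ of $\mathcal O$ by
\[
D_ix_k=\mathbf 1[i=k],\qquad D_iy_{a,\alpha}=Y_{a,\alpha+i}\quad(y_{a,\alpha}\in z).
\]
For a curve $\Gamma$ with a lift $g$ of this type, write $\bar\phi\in\F(\tau)$ for the result of
substituting $(\Gamma,g)$ into $\phi\in\mathcal O$. By \eqref{eq:contact} and the chain rule,
\begin{equation}\label{eq:chain}
\bar\phi\,'=\sum_i\Gamma_i'\,\overline{D_i\phi}.
\end{equation}
Define the \emph{defects} $\psi_{a,\alpha,i}=D_iY_{a,\alpha}-Y_{a,\alpha+i}$ for $|\alpha|\le j$.
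Comparing \eqref{eq:contact} with \eqref{eq:chain} for $\phi=Y_{a,\alpha}$ gives
\begin{equation}\label{eq:defect}
\sum_i\Gamma_i'\,\bar\psi_{a,\alpha,i}=0 .
\end{equation}
Let $\Phi\subseteq\mathcal O$ consist of everything obtained by applying at most $H$ of the
$D_i$ to a defect or to a function $P(x,Y)$. Then $|\Phi|=2^{O(h)}$.

We will need a degree bound. The polynomials $\Omega$ and $\Omega Y_{a,\alpha}$ have degree
$O(h^3)$. Write elements of $\mathcal O$ as polynomials divided by powers of $\Omega$. By the
quotient rule, each $D_i$ raises the degree of the numerator by $O(h^3)$. Thus the elements of
$\Phi$ have numerators of degree $O(h^4)$. After substituting $(\Gamma,g)$, these numerators and
$\Omega$ have degree $O(h^9)=o(q)$ in $\tau$.

Call a curve \emph{exceptional} if it has a lift such that, for some $\phi_1,\dots,\phi_m$ in
the set $\Phi$ of the lift's type, $\sum_i\Gamma_i'\bar\phi_i=0$ although some $\bar\phi_i$ is
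nonzero.

\begin{lemma}\label{lem:exceptional}
At most a $q^{-r/2}$ fraction of the curves are exceptional.
\end{lemma}
\begin{proof}
Fix the type, the functions $\phi_1,\dots,\phi_m$, and an index $i$ with $\bar\phi_i\ne0$. By
the degree bound, there is $\tau_0\in\F$ at which both $\bar\Omega$ and $\bar\phi_i$ are
nonzero. Fix also $\tau_0$, the polynomials $\Gamma_k$ for $k\ne i$, and the values
$\Gamma_i(\tau_0)$ and $\bar z(\tau_0)$. The remaining polynomials $(\Gamma_i,\bar z)$ satisfy
\[
\Gamma_i'=-\sum_{k\ne i}\Gamma_k'\,\bar\phi_k/\bar\phi_i,\qquad
\bar z\,'=\sum_k\Gamma_k'\,\overline{D_kz}.
\]
After substituting the first equation into the second, the right-hand sides are fixed rational
functions of $(\tau,\Gamma_i,\bar z)$ with no pole at the initial point. The equations therefore
determine, one order at a time, all Taylor coefficients of $(\Gamma_i,\bar z)$ at $\tau_0$ of
order less than $q$. In particular they determine $\Gamma_i$.

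The number of exceptional curves is thus at most
$2^{O(h^3)}\cdot q\cdot q^{(m-1)(r+1)}\cdot q^{\ell+1}$. There are $q^{m(r+1)}$ curves in all,
and $r=h^4$.
\end{proof}

\begin{lemma}\label{lem:integrate}
If a curve that is not exceptional has a lift whose view lies in $U$, then $\varphi$ is
satisfiable.
\end{lemma}
\begin{proof}
We first show that $\bar\phi=0$ for all $\phi\in\Phi$. For $P(x,Y)$ this is part of the
definition of a lift. For the defects it follows from \eqref{eq:defect}, since the curve is not
exceptional. In the same way, \eqref{eq:chain} shows that if $\bar\phi=0$ and the $D_i\phi$
belong to $\Phi$, then all $\overline{D_i\phi}$ vanish. Induction completes the claim.

Choose $\tau_0$ with $\bar\Omega(\tau_0)\ne0$. All of $\Phi$ vanishes at the point
$w^*=(x^*,z^*)=(\Gamma(\tau_0),\bar z(\tau_0))$.

Next, the derivations commute at $w^*$ to high order. The commutator $[D_i,D_k]$ is a derivation
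that kills $x$, and for $y_{a,\alpha}\in z$ we have
\[
[D_i,D_k]\,y_{a,\alpha}=D_iY_{a,\alpha+k}-D_kY_{a,\alpha+i}
=\psi_{a,\alpha+k,i}-\psi_{a,\alpha+i,k}.
\]
These defects are defined because $|\alpha|<j$. So $[D_i,D_k]$ maps $\mathcal O$ into the ideal
generated by the defects. By the product rule, at most $H$ further derivations map that ideal
into the ideal generated by $\Phi$, which vanishes at $w^*$. It follows that for $\nu\le H$ and
any $\phi\in\mathcal O$, the value $(D_{i_1}\cdots D_{i_\nu}\phi)(w^*)$ does not depend on the
order of the derivations.

Let $\mathfrak m$ be the ideal of $x^*$ in $\F[x]$, and define
\[
\mathcal T\phi=\sum_{|\alpha|\le H}\frac{(D_1^{\alpha_1}\cdots D_m^{\alpha_m}\phi)(w^*)}{\alpha!}
\,(x-x^*)^\alpha .
\]
By Leibniz's rule, $\mathcal T$ is an $\F$-algebra homomorphism from $\mathcal O$ to
$\F[x]/\mathfrak m^{H+1}$. It fixes each $x_i$, and it kills the defects and the functions
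$P(x,Y)$. By the previous paragraph, $\partial_i\mathcal T\phi\equiv\mathcal TD_i\phi$ modulo
$\mathfrak m^H$. Put $f_a=\mathcal TY_{a,0}$. Modulo $\mathfrak m^H$ we get
$\partial_if_a\equiv\mathcal TY_{a,0+i}$, and hence
\[
P(x,f,\partial_1f,\dots,\partial_mf)\equiv\mathcal T\bigl(P(x,Y)\bigr)=0
\]
for every equation $P$. Lemma~\ref{lem:pde} now shows that $\varphi$ is satisfiable.
\end{proof}

It remains to pass from the key system to bids.

\begin{theorem}\label{thm:exp}
If $\mathbf{NP}\not\subseteq\mathbf{BPSUBEXP}$, then there is a constant $\gamma>0$ such that
no language whose dimension is at most $2^{(dn)^\gamma}$ for all large $dn$ achieves ratio
$2^{(dn)^\gamma}$ for the profit problem.
\end{theorem}
\begin{proof}
Suppose that 3SAT has no randomized algorithm with running time $2^{O(|\varphi|^\delta)}$.
Choose $c\ge3$ with $8/c<\delta$, and let $\gamma=1/(12m^2)$. In our key system
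$dn=h^6q^m\le h^{11m}$, so $(dn)^\gamma=o(\ell)$. Thus $b=\lceil2^{(dn)^\gamma}\rceil$ satisfies
$4db\le2^\ell$ and $b<q^{r/2}$.

Apply Lemma~\ref{lem:profit}, and let $C$ be the number of curves. If $\varphi$ is satisfiable,
the instance is perfect with $\OPT=C$, so the supposed algorithm earns at least $C/b$ with
probability at least $2/3$. If $\varphi$ is unsatisfiable, Lemmas~\ref{lem:exceptional}
and~\ref{lem:integrate} give $\cov(2^\ell)\le q^{-r/2}C<C/b$. With probability at least $0.9$,
no bid in the language then earns $C/b$. This decides 3SAT in time
$\exp(O(h^8))=2^{O(|\varphi|^{8/c})}$, a contradiction.
\end{proof}

\section{Conclusion and open problems}

The two weaknesses of multiplicative bidding are shared by succinct languages in general. For a
fixed number of features, every language of the same dimension has nearly as large a worst-case
gap. Under worst-case assumptions on 3SAT, even far larger languages do not let an efficient
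algorithm compete with the best multiplicative bid. Guarantees for the general problems
considered here must therefore come from assumptions on prices and values, such as those
proposed in \cite{BFMW}.

Our results leave open the budget problem with a constant number of features. In
Theorem~\ref{thm:budget} the number of features grows, though slowly, and with two features a
tractable language of nearly linear dimension may still exist.

Our profit instances use long landscapes in which the queries of a cell differ in value. It
would be interesting to find the trade-off for short landscapes, or for a single value per cell.
Finally, we do not know whether languages of every polynomial dimension can be ruled out
assuming only $\mathbf{NP}\not\subseteq\mathbf{BPP}$.

\end{document}
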